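\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.3cm,right=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hR}{\widehat R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Optimal stability with partial distance data]{Optimal stability in the reconstruction of manifolds from distance observations at a bounded number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

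\begin{document}

\begin{abstract}
We study the reconstruction of a closed Riemannian manifold $M$ of bounded geometry from the distances, known up to an error $\e$, between unknown points that fill $M$ and observation points in a small ball. Fefferman, Ivanov, Lassas, Lu and Narayanan recovered the distance function of $M$ with error $C\e^{1/8}$, and the manifold with bi-Lipschitz constant $1+C\e^{1/12}$, from an $\e$-dense set of observation points. We replace both exponents by $2/3$ and show that $2/3$ is optimal in both estimates. We also use less data: the number of observation points does not grow as $\e\to0$, and the distances from each point need only be known up to an additive constant. Consequences are a uniqueness theorem with finitely many observation points and an improved stability estimate for the inverse problem for the heat kernel. The main tool is a rigidity estimate for families of non-smooth solutions of the eikonal equation.
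\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$ and a number $\Lambda\ge1$. The manifolds $(M,g)$ in this paper are smooth, closed, connected and $n$-dimensional. Their diameter, injectivity radius and sectional curvature obey
\begin{equation}\label{bounds}
\operatorname{diam}(M)\le\Lambda,\qquad \operatorname{inj}(M)\ge\Lambda^{-1},\qquad |\mathrm{Sec}_M|\le\Lambda^2 .
\end{equation}
We write $d$ for the distance function and put $R=\Lambda^{-1}$. A set $Y$ is called $h$-dense in a set $U$ if every point of $U$ is at distance less than $h$ from $Y$.

Suppose that waves are emitted from unknown points of $M$ at unknown times, and that their arrival times are recorded with errors at finitely many points. We determine how accurately such observations describe $(M,g)$.

\subsection{Formulation of the data}

Let $Y=\{y_1,\dots,y_J\}\subset M$ be the set of observation points. The data are real numbers $\hR_{i,j}$, where $1\le i\le I$ and $1\le j\le J$. We say that they have \emph{accuracy} $\e$ if the following two conditions hold.

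\smallskip\noindent
(a1) To each index $i$ there correspond $x_i\in M$ and $t_i\in\R$ with
\[
|\hR_{i,j}-t_i-d(x_i,y_j)|<\e,\qquad j=1,\dots,J .
\]
(a2) To each $x\in M$ there correspond an index $i$ and $t\in\R$ with
\[
|\hR_{i,j}-t-d(x,y_j)|<\e,\qquad j=1,\dots,J .
\]

\noindent
We fix any choice of the points $x_i$ in (a1) and put $X=\{x_1,\dots,x_I\}$. The points $x_i$ and $y_j$, the times $t_i$, and the distances within $Y$ are all unknown. A reconstruction may use only the matrix $(\hR_{i,j})$ and the numbers $n,\Lambda,\e$. If all times are required to be zero, these are the distance vector data of \cite{FILLN}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There are $h,\hat\e,C>0$, depending only on $n$ and $\Lambda$, with the following property. Let $(M,g)$ satisfy \eqref{bounds}, and let $Y$ be $h$-dense in a ball $B(x_0,R)$. Suppose that the data $(\hR_{i,j})$ have accuracy $\e<\hat\e$.
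\begin{itemize}
\item[(1)] The set $X$ is $C\e$-dense in $M$, and from the data one can compute numbers $\widehat d_{i,i'}$ such that, for all $i$ and $i'$,
\begin{equation}\label{main-dist}
\big|\widehat d_{i,i'}-d(x_i,x_{i'})\big|\le C\Big(\e^{2/3}\,d(x_i,x_{i'})+\e\log\frac1\e\Big).
\end{equation}
In particular, all these distances are recovered with error $O(\e^{2/3})$.
\item[(2)] From the data one can construct a smooth Riemannian manifold $(\widehat M,\widehat g)$ that admits a diffeomorphism $F:\widehat M\to M$ with
\[
L^{-1}d_{\widehat M}(x,x')\le d(F(x),F(x'))\le L\,d_{\widehat M}(x,x'),\qquad L=1+C\e^{2/3},
\]
for all $x,x'\in\widehat M$.
\end{itemize}
\end{theorem}

Since $h$ does not depend on $\e$, a number of observation points bounded in terms of $n$ and $\Lambda$ is enough at every accuracy. The result compares with \cite[Theorem 1.2]{FILLN} as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
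\begin{tabular}{l|c|c}
 & \cite{FILLN} & Theorem \ref{thm:main}\\ \hline
error in the distances & $C\e^{1/8}$ & $C\e^{2/3}$\\
bi-Lipschitz constant & $1+C\e^{1/12}$ & $1+C\e^{2/3}$\\
density of $X$ obtained & $C\e^{1/2}$ & $C\e$\\
observation points needed & of order $\e^{-n}$ & bounded\\
emission times & known & unknown
\end{tabular}
\end{center}

The exponent $2/3$ cannot be increased, even if the emission times are known and there are arbitrarily many observation points in the ball. Below $d_{GH}$ is the Gromov--Hausdorff distance.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there are $\Lambda\ge8$ and $c>0$ such that, for all sufficiently small $\e>0$, the torus $\mathbb T=\R^n/\Z^n$ carries two metrics $g,g'$ with the following properties. Both satisfy \eqref{bounds} and equal the standard flat metric on $U=B(0,1/8)$. For every non-empty finite set $Y\subset U$, there are data that satisfy {\rm(a1)} and {\rm(a2)} for both metrics, with accuracy $\e$ and all times equal to zero. Nevertheless,
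\[
d_{GH}\big((\mathbb T,g),(\mathbb T,g')\big)\ge c\,\e^{2/3}.
\]
\end{theorem}

Either part of Theorem \ref{thm:main} bounds the Gromov--Hausdorff distance between two manifolds with the same data. Thus Theorem \ref{thm:sharp} shows that both parts have the optimal exponent, whatever method of reconstruction is used.

For exact data we obtain uniqueness from finitely many observation points.

\begin{corollary}\label{cor:unique}
For $l=1,2$, let $M_l$ satisfy \eqref{bounds}, and let $\{y^l_1,\dots,y^l_J\}$ be $h$-dense in a ball of radius $R$ in $M_l$, where $h$ is as in Theorem \ref{thm:main}. If the two sets
\[
\Big\{\big(d_{M_l}(x,y^l_j)-d_{M_l}(x,y^l_1)\big)_{j=1}^J:\ x\in M_l\Big\}\subset\R^J,\qquad l=1,2,
\]
coincide, then $M_1$ and $M_2$ are isometric.
\end{corollary}

\begin{remark}
One step of our reconstruction is a minimization over a large finite set, where \cite{FILLN} uses direct formulas. We make no claim of computational efficiency, and we do not track the values of the constants. We also do not know whether the logarithm in the lower order term of \eqref{main-dist} is necessary.
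\end{remark}

\section{The heat kernel, local coordinates and earlier work}

\subsection{Noisy observations of the heat kernel}

Theorem \ref{thm:main} applies to the inverse problem for the heat kernel with separated sources and observations, posed in \cite{FILLN}.

\begin{theorem}\label{thm:heat}
There are $c,C>0$, depending only on $n$ and $\Lambda$, such that the following holds when $\sigma,\rho>0$ and $\sigma+\rho<c$. For $l=1,2$, let $M_l$ satisfy \eqref{bounds}, let $G_l$ be its heat kernel, and let $U_l\subset M_l$ be an open ball with center $y_0^l$ and radius at least $R$. Let $\{y^l_j\}_{j=0}^J$ be a $\rho$-dense subset of $U_l$, and let $\{z^l_i\}_{i=1}^I$ be a $\rho$-dense subset of $M_l\setminus\overline U_l$. Suppose that
\[
\big|d_{M_1}(y^1_j,y^1_k)-d_{M_2}(y^2_j,y^2_k)\big|<\rho,\qquad
\Big|\log\frac{G_2(y^2_j,z^2_i,t)}{G_1(y^1_j,z^1_i,t)}\Big|\le\frac\sigma t
\]
for all $i,j,k$ and $0<t<1$. Then there is a diffeomorphism $M_1\to M_2$ with bi-Lipschitz constant at most $1+C(\sigma+\rho)^{2/3}$.
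\end{theorem}

In \cite[Theorem 2.1]{FILLN} the constant is $1+C\sigma^{1/24}$, for $\rho\le\sigma^{1/2}$ and non-negative Ricci curvature. Theorem \ref{thm:heat} gives $1+C\sigma^{1/3}$ for such $\rho$, and $1+C\sigma^{2/3}$ for $\rho\le\sigma$. It needs no sign condition on the curvature.

\subsection{Reconstruction of normal coordinates}

The reconstruction is carried out at the scale
\[
s=\e^{1/3}.
\]
At this scale, normal coordinates distort distances by an amount comparable to the noise. The next theorem says that, on average, they can be recovered with an error of the same size.

\begin{theorem}\label{thm:local}
Under the assumptions of Theorem \ref{thm:main}, let $a\in\{1,\dots,I\}$. From the data one can compute a set of indices $I_a\supset\{i: d(x_i,x_a)<s\}$ and points $\xi^a_i\in\R^n$, $i\in I_a$, with $\xi^a_a=0$, for which the following holds. There is an affine isometry $A_a:\R^n\to T_{x_a}M$ such that the errors $\delta^a_i=|A_a\xi^a_i-\exp_{x_a}^{-1}(x_i)|$ satisfy
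\begin{equation}\label{local-sup}
\delta^a_i\le C\e\log(1/\e)\qquad\text{if } d(x_i,x_a)<s/8 .
\end{equation}
Moreover, if $S$ is a set of such indices, and $d(x_i,x_{i'})\ge\e$ for distinct $i,i'\in S$, then
\begin{equation}\label{local-mean}
\sum_{i\in S}\delta^a_i\le C\e\,(s/\e)^n .
\end{equation}
\end{theorem}

\subsection{Earlier work and the method of proof}

The representation of a manifold by distance functions is a standard step in the boundary control method, see \cite{KKL}. Its H\"older stability for manifolds with boundary was proved by Katsuda, Kurylev and Lassas \cite{KatsudaKL}. When the distances between \emph{all} nearby points of an $\e$-dense set are known with error $\e$, Fefferman, Ivanov, Kurylev, Lassas and Narayanan \cite{FIKLN} reconstruct the manifold with bi-Lipschitz constant $1+C\e^{2/3}$. We use their theorem, and show that the same rate is attained with partial data. For partial data under the bounds \eqref{bounds} alone, the best earlier estimates known to us are those of \cite{FILLN}. The exponents $1/8$ and $1/12$ also appear in Lu's work \cite{Lu} on the interior spectral problem.

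Ilmavirta, Liu and Saksala \cite{ILS} proved Lipschitz stability in the Gromov--Hausdorff distance for simple manifolds observed on the whole boundary. Ilmavirta, Kykk\"anen, Lassas, Saksala and Shedlock \cite{IKLSS} proved it whenever the inverse of the distance representation is an isometry at a fixed scale. Theorem \ref{thm:sharp} shows that Lipschitz stability fails in the class \eqref{bounds}.

Data with unknown emission times were introduced by Lassas and Saksala \cite{LS}, who proved uniqueness for observations on an open set. Ivanov \cite{Ivanov} showed that the corresponding representation of $M$ is bi-Lipschitz, and proved stability in the class \eqref{bounds} without a modulus of continuity. Theorems \ref{thm:main} and \ref{thm:sharp} identify this modulus.

Several ideas below come from these works. Recovering the metric from the fact that distance functions have unit gradients is classical, see \cite{KKL} and, for unknown times, \cite{Ivanov}. Our test for almost minimizing paths is a variant of those in \cite{KatsudaKL,FILLN}. The volume argument in Lemma \ref{lem:spread} follows \cite[Lemma 2.8]{Ivanov} and \cite[Section 6]{FILLN}. A version of Lemma \ref{lem:bilip}, with known times and a bound on the derivative of the curvature, is \cite[Proposition 3.5]{Lu}.

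The new ingredient is Proposition \ref{prop:rigid}. Since $Y$ is fixed, its points may lie on the cut loci of the points we want to locate. The functions $d(\cdot,y_j)$ then have corners whose size does not tend to zero with $\e$, and Taylor expansions are too inaccurate. We use instead that these functions are semiconcave, so that their gradients have bounded variation. An integration by parts in the eikonal equation then shows that the change of coordinates between two models of the same data has a strain that is, in a weak norm, bounded linearly by the noise. An argument of Korn type turns this into closeness to an isometry.

Section \ref{sec:prel} collects notation and known results. In Section \ref{sec:dir} we select suitable observation points, and in Section \ref{sec:rigid} we prove the rigidity estimate. Theorem \ref{thm:local} is proved in Section \ref{sec:local}, and Theorem \ref{thm:main} and Corollary \ref{cor:unique} in Section \ref{sec:global}. Sections \ref{sec:sharp} and \ref{sec:heat} contain the proofs of Theorems \ref{thm:sharp} and \ref{thm:heat}. Two Euclidean lemmas are placed in the appendix.

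\section{Preliminaries}\label{sec:prel}

\subsection{Notations}

We write $|xy|=d(x,y)$, and $[xy]$ for a shortest geodesic. The oscillation $\osc$ of a function is its supremum minus its infimum. For a matrix, $|\cdot|$ is the operator norm.

A constant is \emph{uniform} if it depends only on $n$ and $\Lambda$. Unless stated otherwise, $C$ and $c$ denote positive uniform constants that may change from line to line. They do not depend on $h$ or $\e$. Finitely many uniform upper bounds are imposed on $h$ in Sections \ref{sec:dir} and \ref{sec:local}. Once $h$ is fixed, $\hat\e\le h$ is chosen sufficiently small.

\subsection{Comparison estimates and known results}

We use the following standard consequences of \eqref{bounds}. The first follows from Toponogov's theorem, see \cite[Lemma 2.5]{Ivanov}. The others follow from Jacobi field estimates, see \cite{Petersen}.

\begin{itemize}
\item[(G1)] If $|xy|,|yz|\ge R/40$, and $\pi-\alpha$ is the angle between $[yx]$ and $[yz]$, then $\alpha^2\le C(|xy|+|yz|-|xz|)$.
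\item[(G2)] The map $\exp_x$ is $C$-Lipschitz on $B(0,3\Lambda)\subset T_xM$.
\item[(G3)] On $B(0,R/4)$ the map $\exp_x$ is $2$-bi-Lipschitz, and its differential at $\xi$ differs from the radial parallel transport by at most $C|\xi|^2$. If $\xi,\xi'\in B(0,r)$ and $r\le R/4$, then
\[
\big|d(\exp_x\xi,\exp_x\xi')-|\xi-\xi'|\big|\le Cr^2|\xi-\xi'| .
\]
\item[(G4)] If $0<|qx|\le R/4$, the Hessian of $d(q,\cdot)$ at $x$ has norm at most $C/|qx|$.
\item[(G5)] If $r\le R$, then $cr^n\le\operatorname{vol}B(x,r)\le Cr^n$.
\end{itemize}

We also rely on two published theorems.

\begin{theorem}[{\cite[Corollary 1.2]{Ivanov}}]\label{thm:ivanov}
There is a uniform constant $C_0\ge1$ such that
\[
|xx'|\le C_0\osc_{y\in B(x_0,R)}\big(|xy|-|x'y|\big)\qquad\text{for all }x_0,x,x'\in M .
\]
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.10]{FIKLN}}]\label{thm:whitney}
For each $K>0$ there is $\delta_0(n,K)>0$ with the following property. Let $0<\hat\delta<\delta_0$ and $\hat r=(\hat\delta/K)^{1/3}$. Let $M$ be a closed $n$-manifold with $|\mathrm{Sec}_M|\le K$ and $\operatorname{inj}(M)>2\hat r$, and let $Z\subset M$ be finite and $\hat\delta$-dense. Suppose that $\tilde d:Z\times Z\to[0,\infty)$ satisfies $|\tilde d-d|\le\hat\delta$ on the pairs with $d<\hat r$, and $\tilde d>\hat r-\hat\delta$ on the other pairs. Then from the abstract set $Z$ and the function $\tilde d$ one can construct a smooth Riemannian manifold that admits a diffeomorphism onto $M$ with bi-Lipschitz constant at most $1+C(n)K^{1/3}\hat\delta^{2/3}$.
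\end{theorem}

\section{Finding suitable observation points}\label{sec:dir}

For $x\ne y_j$ we choose a shortest geodesic from $y_j$ to $x$, and denote by $v_j(x)\in T_xM$ its unit velocity at $x$. For $\rho,\delta>0$, let $\J(x,\rho,\delta)$ be the set of indices $j$ for which there are $k$ and $l$ with
\begin{equation}\label{defJ}
|xy_j|-|xy_k|\ge\rho,\qquad |xy_l|-|xy_j|\ge\max\{\rho,\ |y_jy_l|-\delta\}.
\end{equation}
For such indices $|xy_j|\ge\rho$ and $|y_jy_l|\ge\rho$, and the path from $x$ through $y_j$ to $y_l$ is minimizing up to $\delta$. We first show that the corners of $d(\cdot,y_j)$ near $x$ are then small.

\begin{lemma}\label{lem:linear}
Let $\delta\le R/100$ and $j\in\J(x,R/20,\delta)$. Then the function
\[
\xi\mapsto d(\exp_x\xi,y_j)-\ip{v_j(x)}{\xi}
\]
is $C\sqrt\delta$-Lipschitz on $B(0,\delta)\subset T_xM$.
\end{lemma}

\begin{proof}
Let $l$ be as in \eqref{defJ}, and let $x'\in B(x,\delta)$ be a point where $d(\cdot,y_j)$ is differentiable. Then $|x'y_j|>R/40$ and $|x'y_j|+|y_jy_l|-|x'y_l|\le3\delta$. Let $\gamma$ and $\gamma'$ be the chosen geodesics from $y_j$ to $x$ and $x'$, with unit speed. By (G1), both initial velocities are within $C\sqrt\delta$ of the direction opposite to $[y_jy_l]$. Hence, by (G2), the points
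\[
q=\gamma(|xy_j|-R/40),\qquad q'=\gamma'(|x'y_j|-R/40)
\]
satisfy $|qq'|\le C\sqrt\delta$.

At $x'$ the gradients of $d(y_j,\cdot)$ and $d(q',\cdot)$ coincide. By (G3) applied at $x'$, they are within $C\sqrt\delta$ of the gradient of $d(q,\cdot)$. By (G4), the latter is within $C\delta$ of the parallel translate of its value at $x$, which is $v_j(x)$. Using (G3) at $x$, we see that the gradient of $\xi\mapsto d(\exp_x\xi,y_j)$ is within $C\sqrt\delta$ of $v_j(x)$ almost everywhere in $B(0,\delta)$.
\end{proof}

We need enough directions $v_j(x)$ to determine a quadric.

\begin{definition}
A finite family $(v_j)$ of unit vectors in an $n$-dimensional Euclidean space is \emph{$\kappa$-spread} if
\begin{equation}\label{spread}
\max_j\big|\ip{Qv_j}{v_j}+\ip{\ell}{v_j}\big|\ge\kappa\,(|Q|+|\ell|)
\end{equation}
for every symmetric operator $Q$ and every vector $\ell$.
\end{definition}

Taking $Q=t\,\Id$ gives
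\begin{equation}\label{spread-affine}
\max_j|t+\ip{\ell}{v_j}|\ge\kappa\,(|t|+|\ell|),\qquad t\in\R .
\end{equation}
If every member of a $\kappa$-spread family is within $\rho$ of some member of a second family of unit vectors, then the second family is $(\kappa-2\rho)$-spread.

\begin{lemma}\label{lem:spread}
There is a uniform constant $\kappa\in(0,1)$ such that, for all sufficiently small $h$ and all $x\in M$, the family of vectors $v_j(x)$ with $j\in\J(x,R/9,4h)$ is $2\kappa$-spread.
\end{lemma}

\begin{proof}
A geodesic of length $3R/4$ with midpoint $x_0$ is minimizing, so one of its endpoints is at distance at least $3R/8$ from $x$. Let $B'$ be the ball of radius $R/8$ around this endpoint. Then $B'\subset B(x_0,R/2)\setminus B(x,R/4)$.

Let $z\in B'$. The points of $[xz]$ at distances $0$, $R/8$ and $R/4$ from $z$ lie in $B(x_0,R)$. Choose $y_l$, $y_j$ and $y_k$, respectively, within $h$ of them. Both differences in \eqref{defJ} are at least $R/8-2h$, and $|y_jy_l|\le R/8+2h$. Thus $j\in\J(x,R/9,4h)$ if $h$ is small. Also $|xy_j|+|y_jz|-|xz|\le2h$. By (G1) and (G2) at $y_j$, the point $z$ is within $C\sqrt h$ of the geodesic
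\[
\Gamma_j=\{\exp_x(-tv_j(x)):\ 0\le t\le2\Lambda\}.
\]

Take a maximal $\sqrt h$-separated subfamily of the vectors in the statement, and let $m$ be its cardinality. By (G2), the $C\sqrt h$-neighborhoods of the corresponding $m$ geodesics $\Gamma_j$ cover $B'$. By (G5), each neighborhood has volume at most $Ch^{(n-1)/2}$, and so $m\ge ch^{-(n-1)/2}$. The caps of radius $\sqrt h/2$ around these $m$ unit vectors are disjoint. Hence their union $E$ has measure at least a uniform constant $\mu>0$, which is independent of $h$.

Consider the functions $P(v)=\ip{Qv}{v}+\ip{\ell}{v}$ on the unit sphere with $|Q|+|\ell|=1$. They form a compact set in the uniform norm. Separating even and odd parts shows that none of them vanishes identically. As they are real analytic and the sphere is connected, their zero sets have measure zero. By compactness there is $\kappa=\kappa(n,\mu)>0$ such that $\{|P|\le3\kappa\}$ has measure less than $\mu$ for all these $P$. Therefore $|P|>3\kappa$ at some point of $E$. Since $P$ is $2$-Lipschitz, $\max_j|P(v_j(x))|\ge3\kappa-\sqrt h\ge2\kappa$ for small $h$.
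\end{proof}

\begin{lemma}\label{lem:bilip}
There is a uniform constant $C_1\ge1$ such that, for all sufficiently small $h$,
\[
|xx'|\le C_1\osc_{1\le j\le J}\big(|xy_j|-|x'y_j|\big)\qquad\text{for all }x,x'\in M .
\]
\end{lemma}

\begin{proof}
Denote the oscillation by $\omega$. Theorem \ref{thm:ivanov} gives $|xx'|\le C_0(\omega+4h)$, which suffices if $\omega\ge h$. Otherwise $x'=\exp_x\xi$ with $|\xi|=|xx'|<5C_0h$. Apply Lemma \ref{lem:linear} with $\delta=5C_0h$. It shows that, for some $t\in\R$,
\[
|t+\ip{v_j(x)}{\xi}|\le\omega+C\sqrt h\,|\xi|\qquad\text{for all }j\in\J(x,R/9,4h).
\]
By Lemma \ref{lem:spread} and \eqref{spread-affine}, $2\kappa|\xi|\le\omega+C\sqrt h|\xi|$. Thus $|\xi|\le\omega/\kappa$ if $h$ is small.
\end{proof}

We now pass to quantities that can be read from the data. Put
\[
\Delta(i,i')=\osc_{1\le j\le J}\big(\hR_{i,j}-\hR_{i',j}\big).
\]
By (a1) and Lemma \ref{lem:bilip},
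\begin{equation}\label{Delta}
C_1^{-1}|x_ix_{i'}|-4\e\le\Delta(i,i')\le2|x_ix_{i'}|+4\e .
\end{equation}
If $x$ and $i$ are as in (a2), the same lemma gives $|xx_i|<4C_1\e$. Hence
\begin{equation}\label{Xnet}
X\text{ is $4C_1\e$-dense in }M .
\end{equation}

Next, let $D_{j,l}=\max_i(\hR_{i,l}-\hR_{i,j})$. Condition (a1), and condition (a2) with $x=y_j$, show that $|D_{j,l}-|y_jy_l||\le2\e$. For $a\in\{1,\dots,I\}$, let $\J_a$ be the set of $j$ for which there are $k$ and $l$ with
\[
\hR_{a,j}-\hR_{a,k}\ge R/10,\qquad \hR_{a,l}-\hR_{a,j}\ge\max\{R/10,\ D_{j,l}-8h\}.
\]
Since $\e\le h$ and $h$ is small,
\begin{equation}\label{Ja}
\J(x_a,R/9,4h)\subset\J_a\subset\J(x_a,R/20,12h).
\end{equation}

\section{Rigidity of solutions of the eikonal equation}\label{sec:rigid}

This section takes place in $\R^n$, and its constants depend only on $n$ and $\kappa$.

\begin{definition}
Let $v$ be a unit vector. A function $u$ on an open ball of radius $r$ is a \emph{$\theta$-wave with direction $v$} if $u(z)-|z|^2/r$ is concave, and
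\[
|\nabla u|=1,\qquad|\nabla u-v|\le\theta\qquad\text{almost everywhere.}
\]
\end{definition}

This property is preserved by restriction to a smaller ball, by adding a constant, and by the rescalings $u\mapsto\rho^{-1}u(z_0+\rho\,\cdot)$. The gradient of a wave on $B(0,r)$ has total variation at most $C(n)r^{n-1}$. Indeed, $|z|^2/r-u$ is convex and $3$-Lipschitz, so its Hessian is a non-negative matrix-valued measure whose trace has mass at most $C(n)r^{n-1}$.

\begin{proposition}\label{prop:rigid}
There are $\theta\in(0,1/8)$ and $C>0$, depending only on $n$ and $\kappa$, such that the following holds. Let $0<\eta\le\theta s$ and $s\le r$. For $j$ in a finite set, let $u_j$ and $\tilde u_j$ be $\theta$-waves on $B(0,s)$ and $B(0,r)$, with directions $v_j$ and $\tilde v_j$. Suppose that both $(v_j)$ and $(\tilde v_j)$ are $\kappa$-spread. Let $\mathcal Z\subset B(0,s)\times B(0,r)$ contain $(0,0)$, let its projection to the first factor be $\eta$-dense in $B(0,s/2)$, and assume that
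\begin{equation}\label{match}
\osc_j\big(u_j(\zeta)-\tilde u_j(\xi)\big)\le\eta\qquad\text{for all }(\zeta,\xi)\in\mathcal Z .
\end{equation}
Then there are a $2$-Lipschitz map $f:\R^n\to\R^n$ and an isometry $T$ of $\R^n$ such that
\begin{align}
|\xi-f(\zeta)|&\le C\eta\qquad\text{for all }(\zeta,\xi)\in\mathcal Z,\label{r1}\\
\int_{B(0,s/4)}|f-T|&\le C\eta\,s^n,\label{r2}\\
\sup_{B(0,s/8)}|f-T|&\le C\eta\log(s/\eta).\label{r3}
\end{align}
\end{proposition}

\begin{proof}
The constants below are independent of $\theta$, which is taken sufficiently small. Subtract constants so that $u_j(0)=\tilde u_j(0)=0$. Since $(0,0)\in\mathcal Z$, the oscillation in \eqref{match} is now at most $2\eta$. So for each $(\zeta,\xi)\in\mathcal Z$ there is $t\in\R$ with
\begin{equation}\label{match-t}
|u_j(\zeta)-\tilde u_j(\xi)-t|\le\eta\qquad\text{for all }j .
\end{equation}

\medskip\noindent
{\it $\bullet$ Step 1: Aligning the directions.}
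From \eqref{match-t} we get
\begin{equation}\label{match-lin}
|\ip{v_j}{\zeta}-\ip{\tilde v_j}{\xi}-t|\le\theta(|\zeta|+|\xi|)+\eta .
\end{equation}
By \eqref{spread-affine} for $(\tilde v_j)$, this implies $|\xi|+|t|\le C(|\zeta|+\eta)$. Let $e_1,\dots,e_n$ be the standard basis. Choose $(\zeta_m,\xi_m)\in\mathcal Z$ with $|\zeta_m-se_m/4|\le\eta$, and let $t_m$ be the corresponding numbers. Let $A$ be the matrix with rows $4\xi_m/s$, and let $b$ be the vector with entries $4t_m/s$. Since $\eta\le\theta s$, \eqref{match-lin} yields
\[
|v_j-A\tilde v_j-b|\le C\theta\qquad\text{for all }j .
\]
In particular $|A\tilde v_j+b|^2-1=O(\theta)$. Expanding the square and using \eqref{spread} for $(\tilde v_j)$, we obtain
\[
\big|A^TA+(|b|^2-1)\Id\big|+|A^Tb|\le C\theta .
\]
On the other hand, for every unit vector $e$, \eqref{spread-affine} for $(v_j)$ gives
\[
\kappa\le\max_j|\ip{v_j-b}{e}|\le|A^Te|+C\theta .
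\]
Hence $|A^Tb|\ge\kappa|b|/2$. It follows that $|b|\le C\theta$, and that $A$ is within $C\theta$ of an orthogonal matrix. After an orthogonal change of the variable $\xi$, we may assume that $|v_j-\tilde v_j|\le C\theta$ for all $j$.

\medskip\noindent
{\it $\bullet$ Step 2: Constructing the map $f$.}
We keep only a maximal $\kappa/4$-separated subfamily of $(v_j)$. It is $\kappa/2$-spread and has at most $C$ members. By \eqref{spread-affine}, we can successively choose $n+1$ of the vectors $(v_j,1)\in\R^{n+1}$, each at distance at least $\kappa/2$ from the span of the preceding ones. Let $\mathcal G$ be the set of their indices. The linear map
\[
\Phi_0(z,t)=(\ip{v_j}{z}+t)_{j\in\mathcal G}
\]
of $\R^{n+1}$ is then invertible, and $|\Phi_0^{-1}|\le C$.

Extend $u_j$ and $\tilde u_j$ to $\R^n$ so that $u_j-\ip{v_j}{\cdot}$ and $\tilde u_j-\ip{v_j}{\cdot}$ remain $C\theta$-Lipschitz. The maps
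\[
\Phi(z,t)=(u_j(z)+t)_{j\in\mathcal G},\qquad\tilde\Phi(z,t)=(\tilde u_j(z)+t)_{j\in\mathcal G}
\]
differ from $\Phi_0$ by $C\theta$-Lipschitz maps. By the contraction principle they are $C$-bi-Lipschitz homeomorphisms of $\R^{n+1}$. Define $f$ and $\tau$ by
\[
(f(z),\tau(z))=\tilde\Phi^{-1}(\Phi(z,0)).
\]
Then $f(0)=0$, and $f-\mathrm{id}$ and $\tau$ are $C\theta$-Lipschitz. In particular $f$ is $2$-bi-Lipschitz. By \eqref{match-t}, $|\xi-f(\zeta)|+|t-\tau(\zeta)|\le C\eta$ on $\mathcal Z$, which proves \eqref{r1}.

The functions
\[
w_j=\tilde u_j\circ f+\tau-u_j
\]
are $C$-Lipschitz. By \eqref{match-t} and the last estimate, they are $O(\eta)$ on a set that is $\eta$-dense in $B(0,s/2)$. Thus
\begin{equation}\label{wj}
|w_j|\le C\eta\ \text{ on }B(0,s/2)\text{ for all }j,\qquad w_j\equiv0\ \text{ for }j\in\mathcal G .
\end{equation}

\medskip\noindent
{\it $\bullet$ Step 3: Integration by parts.}
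In this step and the next we prove the following claim: if $B(z_0,2\rho)\subset B(0,s/2)$ and $\rho\ge\eta$, then there is an isometry $T'$ with
\begin{equation}\label{claim}
\int_{B(z_0,\rho)}|f-T'|\le C\eta\,\rho^n .
\end{equation}
We have $f(B(z_0,2\rho))\subset B(f(z_0),4\rho)\subset B(0,s)$. Move $z_0$ and $f(z_0)$ to the origin, and rescale all variables and functions by $\rho^{-1}$. This replaces $\eta$ by $\eta/\rho$ and reduces the claim to the case $\rho=1$. Writing $B_k=B(0,k)$, we now have waves $u_j$ on $B_2$ and $\tilde u_j$ on $B_4\supset f(B_2)$, and \eqref{wj} holds on $B_2$.

Call a function on $B_2$ \emph{controlled} if its $L^\infty$-norm and its total variation are at most $C$. A $C$-Lipschitz function of boundedly many controlled functions has total variation at most $C$. A bi-Lipschitz change of variables preserves null sets and changes the total variation by a bounded factor. For these facts see \cite[Chapter 3]{AFP}. Therefore
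\[
p_j=\nabla u_j,\qquad q_j=(\nabla\tilde u_j)\circ f
\]
are controlled. Almost everywhere they are unit vectors within $C\theta$ of $v_j$, and the chain rule gives
\begin{equation}\label{chain}
(Df)^Tq_j+\nabla\tau=p_j+\nabla w_j .
\end{equation}
For $j\in\mathcal G$ the last term vanishes. These $n+1$ equations form a linear system for $Df$ and $\nabla\tau$, whose matrix is within $C\theta$ of that of $\Phi_0$. Solving it shows that $Df$ and $\nabla\tau$ are controlled. Then, by \eqref{chain}, every $\nabla w_j$ is controlled as well.

Let $\beta$ be a controlled vector field and $\varphi\in C_c^\infty(B_2)$. Since $\operatorname{div}\beta$ is a measure of mass at most $C$, \eqref{wj} and the Sobolev inequality give
\begin{equation}\label{parts}
\Big|\int\varphi\,\ip{\beta}{\nabla w_j}\Big|
=\Big|\int w_j\ip{\beta}{\nabla\varphi}+\int\varphi\,w_j\,d(\operatorname{div}\beta)\Big|
\le C\eta\,\|\varphi\|_{W^{1,n+1}} .
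\end{equation}
Taking $\beta=\nabla w_j$, and $\varphi\ge0$ equal to $1$ on $B_1$, we find
\begin{equation}\label{L2}
\int_{B_1}|\nabla w_j|^2\le C\eta .
\end{equation}

\medskip\noindent
{\it $\bullet$ Step 4: Using the eikonal equation.}
Put
\[
H=Df(Df)^T-\Id,\qquad Q=H+|\nabla\tau|^2\,\Id,\qquad\ell=2Df\,\nabla\tau .
\]
Take the squared norm of \eqref{chain}. Since $|p_j|=|q_j|=1$, this gives
\[
\ip{Qq_j}{q_j}+\ip{\ell}{q_j}=\ip{2p_j+\nabla w_j}{\nabla w_j}\qquad\text{for all }j .
\]
We regard these identities as a linear system for $(Q,\ell)$, with a matrix $\mathcal A$ that depends polynomially on $(q_j)$. The family $(v_j)$ is $\kappa/2$-spread. Hence, on the set where $|q_j-v_j|\le C\theta$ for all $j$, the smallest singular value of $\mathcal A$ is at least $c$. On this set the left inverse $(\mathcal A^T\mathcal A)^{-1}\mathcal A^T$ is a bounded $C$-Lipschitz function of $(q_j)$. Consequently every entry of $Q$ and of $\ell$ has the form
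\[
\sum_j\ip{\beta_j}{\nabla w_j}\qquad\text{with controlled vector fields }\beta_j .
\]
By \eqref{L2}, the squared $L^2(B_1)$-norms of $Q$ and $\ell$ are at most $C\eta$. The same is true of $\nabla\tau$, because $|\nabla\tau|\le|\ell|$. Now use $H=Q-|\nabla\tau|^2\Id$, the boundedness of $\nabla\tau$, and \eqref{parts} for the entries of $Q$. We obtain
\[
\int_{B_1}|H|^2\le C\eta,\qquad
\Big|\int\varphi H\Big|\le C\eta\,\|\varphi\|_{W^{1,n+1}}\quad\text{for }\varphi\in C_c^\infty(B_1).
\]
Since $|Df-\Id|\le C\theta$, Lemma \ref{lem:korn} applies and proves \eqref{claim}.

\medskip\noindent
{\it $\bullet$ Step 5: Summing over scales.}
We return to the original scale. The claim with $z_0=0$ and $\rho=s/4$ gives an isometry $T$ satisfying \eqref{r2}. Fix $z\in B(0,s/8)$, and let $m(\rho)$ be the mean of $f$ over $B(z,\rho)$. The mean of an affine map over a ball is its value at the center. So \eqref{r2} gives $|m(s/8)-T(z)|\le C\eta$. In the same way, \eqref{claim} gives
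\[
|m(\rho)-m(\rho/2)|\le C\eta\qquad\text{for }\eta\le\rho\le s/8 .
\]
After at most $C\log(s/\eta)$ halvings we reach a radius $\rho<\eta$, for which $|m(\rho)-f(z)|\le2\eta$. Adding these estimates proves \eqref{r3}.
\end{proof}

\section{Local reconstruction of coordinates}\label{sec:local}

Let $\kappa$ be given by Lemma \ref{lem:spread} and $\theta$ by Proposition \ref{prop:rigid}, and put $N=10/\theta$. These are uniform constants, independent of $h$. Our waves will be distance functions to sets that play the role of wave fronts.

\begin{lemma}\label{lem:wave}
If $|v|=1$ and $P\subset B(-Nrv,4r)$ is non-empty, then $\dist(\cdot,P)$ is a $\theta$-wave on $B(0,r)$ with direction $v$.
\end{lemma}

\begin{proof}
For $z\in B(0,r)$ and $p\in\overline P$ we have $|z-p-Nrv|\le5r$. Hence $|z-p|\ge5r$, and $(z-p)/|z-p|$ is within $10/N=\theta$ of $v$. Wherever the gradient of $\dist(\cdot,P)$ exists, it is a vector of this form. Each function $|z-p|-|z|^2/r$ is concave on $B(0,r)$, and so is the infimum of these functions.
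\end{proof}

\begin{lemma}\label{lem:front}
Let $h$ be sufficiently small, $j\in\J(x,R/20,12h)$ and $0<r<h/(N+2)$. Then there is a non-empty set $P\subset\overline B(-Nrv_j(x),3r)\subset T_xM$ such that
\[
\big|d(\exp_x\xi,y_j)-|xy_j|+Nr-\dist(\xi,P)\big|\le Cr^3\qquad\text{for }|\xi|<r .
\]
\end{lemma}

\begin{proof}
Write $v=v_j(x)$ and $u(\xi)=d(\exp_x\xi,y_j)-|xy_j|+Nr$. For $|\xi|<r$ we have $|u(\xi)-Nr|<r$. Move from $\exp_x\xi$ towards $y_j$ along a shortest geodesic by the distance $u(\xi)$. This leads to a point $\exp_xp(\xi)$ with $|p(\xi)|<(N+2)r<h$ and $u(p(\xi))=0$. Let $P$ be the set of all the points $p(\xi)$.

For every $p\in P$, the triangle inequality gives $u(\xi)\le d(\exp_x\xi,\exp_xp)$, with equality for $p=p(\xi)$. The required estimate now follows from (G3).

It remains to locate $P$. Put $t=u(\xi)$ and $w=\xi-p(\xi)$. By (G3), $\big||w|-t\big|\le Ch^2t$. By Lemma \ref{lem:linear} with $\delta=12h$, $|\ip{v}{w}-t|\le C\sqrt h\,t$. Hence
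\[
|w-tv|^2=|w|^2-2t\ip{v}{w}+t^2\le C\sqrt h\,(N+1)^2r^2\le r^2
\]
if $h$ is small. Thus $|p(\xi)+Nrv|\le|\xi|+|w-tv|+|t-Nr|\le3r$.
\end{proof}

From now on $h$ is fixed.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $I_a=\{i:\Delta(i,a)\le3s\}$ and $r=5C_1s$. By \eqref{Delta}, the set $I_a$ contains all $i$ with $|x_ix_a|<s$, and $|x_ix_a|\le4C_1s$ for all $i\in I_a$.

\medskip\noindent
{\it $\bullet$ Step 1: The computation.}
Fix a finite $\e$-dense subset $W$ of the unit sphere of $\R^n$. A \emph{model} consists of
\begin{itemize}
\item[(i)] points $\xi_i\in\e\Z^n\cap B(0,r)$ for $i\in I_a$, with $\xi_a=0$;
\item[(ii)] a $\kappa$-spread family of vectors $\tilde v_j\in W$, $j\in\J_a$;
\item[(iii)] non-empty sets $\tilde P_j\subset\e\Z^n\cap B(-Nr\tilde v_j,4r)$ for $j\in\J_a$.
\end{itemize}
Its \emph{misfit} is the number
\[
\max_{i\in I_a}\ \osc_{j\in\J_a}\big(\hR_{i,j}-\hR_{a,j}-\dist(\xi_i,\tilde P_j)\big).
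\]
There are finitely many models, and their misfits are determined by the data. We choose a model of least misfit and denote its points by $\xi^a_i$.

\medskip\noindent
{\it $\bullet$ Step 2: Existence of a model with misfit at most $C\e$.}
Identify $T_{x_a}M$ with $\R^n$ by a linear isometry, and put $\zeta_i=\exp_{x_a}^{-1}(x_i)$ and $v_j=v_j(x_a)$. By \eqref{Ja} and Lemma \ref{lem:spread}, the family $(v_j)_{j\in\J_a}$ is $2\kappa$-spread. By \eqref{Ja} again, Lemma \ref{lem:front} provides a set $P_j$ for each $j\in\J_a$. Since $r^3=C\e$, that lemma and (a1) give
\begin{equation}\label{truefit}
\osc_{j\in\J_a}\big(\hR_{i,j}-\hR_{a,j}-\dist(\zeta_i,P_j)\big)\le C\e,\qquad i\in I_a .
\end{equation}
Round the points $\zeta_i$ and the points of $P_j$ to nearest points of $\e\Z^n$, and round the vectors $v_j$ to $W$. For small $\e$ this produces a model, and its misfit is at most $C\e$.

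\medskip\noindent
{\it $\bullet$ Step 3: Comparison with the true coordinates.}
Let $\tilde P_j$ be the sets of the model chosen in Step 1. By Lemma \ref{lem:wave}, the functions $u_j=\dist(\cdot,P_j)$ and $\tilde u_j=\dist(\cdot,\tilde P_j)$ are $\theta$-waves on $B(0,s)$ and $B(0,r)$. Let
\[
\mathcal Z=\{(\zeta_i,\xi^a_i):\ |x_ix_a|<s\}.
\]
By \eqref{truefit} and the bound on the least misfit, \eqref{match} holds with $\eta=C\e$. The density assumption of Proposition \ref{prop:rigid} follows from \eqref{Xnet} and (G3), and $\eta\le\theta s$ for small $\e$. Let $f$ and $T$ be given by that proposition, and put $A_a=T^{-1}$. By \eqref{r1},
\[
\delta^a_i=|\xi^a_i-T\zeta_i|\le C\e+|f(\zeta_i)-T\zeta_i| .
\]
Thus \eqref{local-sup} follows from \eqref{r3}.

For $i\in S$, the balls $B(\zeta_i,\e/4)$ are disjoint by (G3), and they lie in $B(0,s/4)$. In particular $\#S\le C(s/\e)^n$. Since $f-T$ is $3$-Lipschitz,
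\[
\delta^a_i\le C\e+C\e^{-n}\int_{B(\zeta_i,\e/4)}|f-T| .
\]
Summing over $S$ and using \eqref{r2}, we obtain \eqref{local-mean}.
\end{proof}

\section{Global reconstruction}\label{sec:global}

Using \eqref{local-sup} directly would cost a logarithm in the final estimates. We avoid this by recovering the transition maps between the local coordinates, for which the averaged bound \eqref{local-mean} is enough.

Let $E_a=\exp_{x_a}\circ A_a$, and write $E_a^{-1}=A_a^{-1}\circ\exp_{x_a}^{-1}$ near $x_a$. These maps are not known, and they are used only in the analysis. We have $\delta^a_i=|\xi^a_i-E_a^{-1}(x_i)|$, and in particular
\begin{equation}\label{center}
|E_a^{-1}(x_a)|=d(E_a(0),x_a)=\delta^a_a\le C\e\log(1/\e).
\end{equation}
By (G3), the map $E_a$ changes distances in $B(0,3s)$ by at most $C\e$.

Put $\lambda=1/(40C_1)$, and call two indices $a$ and $b$ \emph{neighbors} if $\Delta(a,b)\le\lambda s$. By \eqref{Delta}, for small $\e$,
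\begin{equation}\label{neighbors}
|x_ax_b|\le\lambda s/3\ \Longrightarrow\ a\text{ and }b\text{ are neighbors}\ \Longrightarrow\ |x_ax_b|<s/20 .
\end{equation}
Choose a maximal set $I^\circ$ of indices such that $\Delta(i,i')\ge6\e$ for distinct $i,i'\in I^\circ$. By \eqref{Delta} and \eqref{Xnet}, the corresponding points are $\e$-separated and $C\e$-dense in $M$. Let $S_a$ be the set of neighbors of $a$ in $I^\circ$. If $b$ is a neighbor of $a$ and $i\in S_a$, then $x_i$ is within $s/10$ of both $x_a$ and $x_b$. For such $a$ and $b$ we compute, by least squares, an affine map $T_{ab}:\R^n\to\R^n$ that minimizes
\[
\sum_{i\in S_a}|\xi^a_i-T_{ab}\,\xi^b_i|^2 .
\]

\begin{lemma}\label{lem:transition}
If $a$ and $b$ are neighbors, then $|T_{ab}-E_a^{-1}\circ E_b|\le C\e$ on $B(0,s)$.
\end{lemma}

\begin{proof}
The map $E_a^{-1}\circ E_b$ changes distances in $B(0,s)$ by at most $C\e$. By Lemma \ref{lem:near}, it is within $C\e$ of an isometry $T^*$ on this ball. The residuals $z_i=\xi^a_i-T^*\xi^b_i$, $i\in S_a$, satisfy $|z_i|\le\delta^a_i+\delta^b_i+C\e$. Put $m=(s/\e)^n$. Then $\#S_a\le Cm$, and \eqref{local-mean} at $a$ and at $b$ gives $\sum_{i\in S_a}|z_i|\le Cm\e$.

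Let $V=T_{ab}-T^*$ and $\|V\|=\sup_{B(0,s)}|V|$. The points $\xi^b_i$, $i\in S_a$, lie in $B(0,s)$. Hence the normal equations of the least squares problem yield
\begin{equation}\label{normal}
\sum_{i\in S_a}|V\xi^b_i|^2=\sum_{i\in S_a}\ip{z_i}{V\xi^b_i}\le Cm\e\,\|V\| .
\end{equation}
Since $V$ is affine, the ball $B(E_b^{-1}(x_a),\lambda s/10)$ contains a ball $B'$ of radius $cs$ on which $|V|\ge c\|V\|$. By density, there are at least $cm$ indices $i\in I^\circ$ for which $E_b^{-1}(x_i)$ lies in the concentric ball of half the radius. They belong to $S_a$ by \eqref{neighbors}, and they satisfy $\xi^b_i\in B'$ by \eqref{local-sup}. So the left side of \eqref{normal} is at least $cm\|V\|^2$. It follows that $\|V\|\le C\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The density of $X$ was proved in \eqref{Xnet}. Consider the finite set
\[
Z=\{1,\dots,I\}\times\big(\e\Z^n\cap B(0,s^2)\big)
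\]
and the map $\pi:Z\to M$ given by $\pi(a,\xi)=E_a(\xi)$. Since $\e\log(1/\e)=o(s^2)$, \eqref{center} shows that $E_a^{-1}(x_a)$ is within $C\e$ of $\e\Z^n\cap B(0,s^2)$. By \eqref{Xnet}, the set $\pi(Z)$ is therefore $C\e$-dense in $M$. We move each value of $\pi$ by less than $\e$ to make $\pi$ injective, and identify $Z$ with its image. Each point $(a,\xi)$ is then within $2s^2$ of $x_a$.

From the data we compute
\[
\tilde d\big((a,\xi),(b,\xi')\big)=
\begin{cases}|\xi-T_{ab}\,\xi'|&\text{if $a$ and $b$ are neighbors,}\\ s&\text{otherwise.}\end{cases}
\]
In the first case, Lemma \ref{lem:transition} gives $|\tilde d-d|\le C\e$. In the second case, \eqref{neighbors} gives $d\ge\lambda s/4$. Choose a uniform constant $C_2$ such that, with $\hat\delta=C_2\e$, the set $Z$ is $\hat\delta$-dense and $|\tilde d-d|<\hat\delta$ in the first case. Put $K=\max\{\Lambda^2,C_2(4/\lambda)^3\}$, so that $(\hat\delta/K)^{1/3}\le\lambda s/4$. For small $\e$, all the assumptions of Theorem \ref{thm:whitney} hold. This proves (2).

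For (1), define
\[
\widehat d_{a,b}=\min\sum_{k=1}^{m}\big(\tilde d(z_{k-1},z_k)+\hat\delta\big).
\]
The minimum is over all chains $z_0=(a,0),z_1,\dots,z_m=(b,0)$ in $Z$ in which the first components of consecutive points are neighbors. Let $d^*$ be the distance in $M$ between $(a,0)$ and $(b,0)$. The triangle inequality gives $\widehat d_{a,b}\ge d^*$.

Conversely, divide a shortest geodesic between these two points into $m\le1+8d^*/(\lambda s)$ pieces of length at most $\lambda s/8$. Replace each interior division point by a point of $Z$ within $\hat\delta$ of it. Consecutive points are at distance less than $\lambda s/4$, so the chain is admissible. Hence
\[
\widehat d_{a,b}\le d^*+4m\hat\delta\le d^*+C\e+C\e^{2/3}d^* .
\]
By \eqref{center}, $|d^*-|x_ax_b||\le C\e\log(1/\e)$, and \eqref{main-dist} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
The common subset of $\R^J$ is compact. For $\e<\hat\e$, take a finite $\e$-dense subset of it, and use its elements as the rows of $(\hR_{i,j})$. These data have accuracy $\e$ for both manifolds. Theorem \ref{thm:main}(1) gives $d_{GH}(M_1,M_2)\le C\e^{2/3}$. As $\e$ is arbitrary, $M_1$ and $M_2$ are isometric as metric spaces. By the Myers--Steenrod theorem the isometry is Riemannian.
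\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

We shrink the flat metric by a relative amount $s^2$ in a slab of width $2s$. Shortest paths from $U$ cross the slab transversally, so they gain only $O(s^3)$. A closed geodesic inside the slab gains $s^2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In this proof $s\in(0,1/8)$ is a small free parameter, and constants depend only on $n$. Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1=\chi(0)$. Let $w$ be the $1$-periodic function given on $[0,1]$ by
\[
w(t)=1-s^2\chi\big((t-\tfrac12)/s\big).
\]
Write the points of $\mathbb T$ as $(x^1,x')$. Let $g$ be the flat metric, and let
\[
g'=(dx^1)^2+w(x^1)^2|dx'|^2 .
\]
Then $(1-s^2)^2g\le g'\le g$, and $g'=g$ on $U$. The curvature of $g'$ is bounded in terms of $w''/w$ and $(w'/w)^2$, hence independently of $s$. The diameter is at most $\sqrt n/2$ and the volume is bounded below. So Cheeger's lemma (see \cite{Petersen}) bounds the injectivity radius from below. Thus both metrics satisfy \eqref{bounds} for some $\Lambda=\Lambda(n)\ge8$. Denote their distance functions by $d$ and $d'$.

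We claim that
\begin{equation}\label{same-data}
0\le d(x,y)-d'(x,y)\le C_3s^3\qquad\text{for all }x\in\mathbb T,\ y\in U .
\end{equation}
The first inequality is clear. For the second, lift a unit speed $g'$-shortest geodesic from $y$ to $x$ to $\R^n$, starting at a point with $|x^1|<1/8$. If it avoids the slabs $|x^1-\frac12-k|<s$, $k\in\Z$, then its two lengths agree. Otherwise it begins with a straight segment, of length at most $\sqrt n/2$, along which $x^1$ changes by at least $1/4$. So $(\dot x^1)^2\ge1/(4n)$ initially. The vector $\beta=w^2\dot x'$ is constant along the geodesic, and $(\dot x^1)^2=1-|\beta|^2/w^2$. For small $s$ it follows that $(\dot x^1)^2\ge1/(8n)$ throughout. The geodesic therefore spends a time at most $Cs$ in the slabs, and its $g$-length exceeds its $g'$-length by at most $Cs^3$. This proves \eqref{same-data}.

Given $\e$, define $s$ by $\e=4C_3s^3$. Let $\{x_i\}$ be a finite $\e/2$-dense set in $(\mathbb T,g)$, and put $\hR_{i,j}=d(x_i,y_j)$. By \eqref{same-data}, these data satisfy (a1) and (a2) for both metrics, with all times equal to zero.

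It remains to show that the Gromov--Hausdorff distance is at least $s^2/16$. Suppose that it is less than some $\delta<s^2/16$. Then there is a correspondence between the two spaces with distortion at most $2\delta$. On a coordinate circle in $\{x^1=1/2\}$ we have $d'=\ell d$, where $\ell=1-s^2$. Take eight equally spaced points on this circle, and let $p_k$, $k\in\Z/8\Z$, be corresponding points of $(\mathbb T,g)$. Let $b_k\in\R^n$ be a shortest vector representing $p_{k+1}-p_k$. Then
\[
\big||b_k|-\ell/8\big|\le2\delta,\qquad|b_k+b_{k+1}|\ge d(p_k,p_{k+2})\ge\ell/4-2\delta .
\]
The parallelogram identity gives $|b_k-b_{k+1}|^2\le C\delta$. So for small $s$ the sum of the eight vectors $b_k$ is not zero. This sum belongs to $\Z^n$, and hence
\[
1\le\sum_k|b_k|\le1-s^2+16\delta<1,
\]
a contradiction.
\end{proof}

\section{Stability for the heat kernel}\label{sec:heat}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
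On every closed connected Riemannian manifold, Varadhan's formula states that $-4t\log G(y,z,t)\to d(y,z)^2$ as $t\to0$, see \cite{Varadhan,Norris}. The assumption on the heat kernels therefore gives
\[
\big|d_{M_1}(y^1_j,z^1_i)^2-d_{M_2}(y^2_j,z^2_i)^2\big|\le4\sigma .
\]
As observation points we keep only the $y^l_j$ with $d_{M_1}(y^1_0,y^1_j)<R/2$. For small $\rho$ they are $\rho$-dense in $B(y^l_0,R/4)$, for both $l=1$ and $l=2$. For these indices $d_{M_1}(y^1_j,z^1_i)\ge R/2$, and so
\[
\big|d_{M_1}(y^1_j,z^1_i)-d_{M_2}(y^2_j,z^2_i)\big|\le8\Lambda\sigma .
\]
The points $z^l_i$ and $y^l_k$, over all $i$ and $k$, form a $2\rho$-dense set in $M_l$. Take as data the distances in $M_1$ from these points to the observation points that we kept. These data have accuracy $\e=8\Lambda\sigma+3\rho$ for both manifolds. If $\sigma+\rho$ is small, Theorem \ref{thm:main}(2) applies with $4\Lambda$ in place of $\Lambda$. It gives one manifold $\widehat M$ and two $(1+C\e^{2/3})$-bi-Lipschitz diffeomorphisms $F_l:\widehat M\to M_l$. The map $F_2\circ F_1^{-1}$ has the required properties.
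\end{proof}

\appendix
\section{Auxiliary lemmas on almost isometric maps}

Here constants depend only on $n$. The first lemma combines two known devices. One is the reduction of nonlinear rigidity to Korn's inequality, see \cite{John,FJM} for the nonlinear theory. The other is the proof of Korn's inequality in negative norms by duality.

\begin{lemma}\label{lem:korn}
There are $\theta_0,C>0$ with the following property. Let $B$ be the unit ball of $\R^n$, and let $f:B\to\R^n$ be Lipschitz with $|Df-\Id|\le\theta_0$ almost everywhere. Suppose that $H=Df(Df)^T-\Id$ satisfies
\[
\int_B|H|^2\le\eta,\qquad\Big|\int_B\varphi H\Big|\le\eta\,\|\varphi\|_{W^{1,n+1}}\quad\text{for all }\varphi\in C_c^\infty(B).
\]
Then $\int_B|f-T|\le C\eta$ for some isometry $T$ of $\R^n$.
\end{lemma}

\begin{proof}
For $\eta>1$ a translation will do, so let $\eta\le1$. Let $O$ be the orthogonal factor in the polar decomposition of the mean of $Df$, and put $V=O^Tf-\mathrm{id}$. Then $|DV|\le C\theta_0$, and the mean of $DV$ is symmetric. The symmetric part $S$ of $DV$ satisfies
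\begin{equation}\label{strain}
2S=O^THO-DV(DV)^T .
\end{equation}
Korn's inequality for fields with zero mean rotation gives
\[
\|DV\|_{L^2}\le C\|S\|_{L^2}\le C\sqrt\eta+C\theta_0\|DV\|_{L^2}.
\]
For small $\theta_0$ we get $\|DV\|_{L^2}^2\le C\eta$. Then \eqref{strain} and the embedding $W^{1,n+1}\subset L^\infty$ yield
\begin{equation}\label{weakS}
\Big|\int\varphi S\Big|\le C\eta\,\|\varphi\|_{W^{1,n+1}},\qquad\varphi\in C_c^\infty(B).
\end{equation}

We use Bogovski\u\i's theorem \cite[Section III.3]{Galdi}: every $\psi\in C_c^\infty(B)$ with zero integral is the divergence of a field $F\in C_c^\infty(B;\R^n)$ with $\|F\|_{W^{k+1,n+1}}\le C\|\psi\|_{W^{k,n+1}}$ for $k=0,1$. Let $z^1,\dots,z^n$ be the coordinate functions, and put $z^0=1$. Suppose that $\int z^m\psi=0$ for $m=0,\dots,n$. Then $\int F_m=-\int z^m\psi=0$, so the theorem applies again to each component $F_m$. We obtain
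\[
\psi=\sum_{l,m}\partial_l\partial_m\Psi_{lm},\qquad\Psi_{lm}\in C_c^\infty(B),\qquad\|\Psi_{lm}\|_{W^{2,n+1}}\le C\|\psi\|_{L^{n+1}} .
\]
In the sense of distributions, $\partial_l\partial_mV_k=\partial_lS_{mk}+\partial_mS_{lk}-\partial_kS_{lm}$. Together with \eqref{weakS}, this gives
\begin{equation}\label{dual}
\Big|\int\psi V\Big|\le C\eta\,\|\psi\|_{L^{n+1}} .
\end{equation}

Fix $\chi_0,\dots,\chi_n\in C_c^\infty(B)$ with $\int z^l\chi_m=\delta_{lm}$, and define the affine map
\[
P(z)=\sum_{m=0}^nz^m\int\chi_mV .
\]
For any $\varphi\in C_c^\infty(B)$, the function $\psi=\varphi-\sum_m\chi_m\int z^m\varphi$ has the vanishing moments required in \eqref{dual}, and $\int\varphi(V-P)=\int\psi V$. By duality,
\[
\|V-P\|_{L^1}\le C\|V-P\|_{L^{(n+1)/n}}\le C\eta .
\]
An integration by parts now shows that the constant matrix $DP=\int\chi_0\,DP$ differs from $\int\chi_0\,DV$ by at most $C\eta$. Hence $|DP|\le C\sqrt\eta$, and $|DP+(DP)^T|\le C\eta$ by \eqref{weakS}. It follows that
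\[
\big|(\Id+DP)(\Id+DP)^T-\Id\big|\le C\eta ,
\]
so $\Id+DP$ is within $C\eta$ of an orthogonal matrix $O'$. The isometry $T(z)=O(O'z+P(0))$ has the required property.
\end{proof}

The second lemma is classical, see \cite{John}. We include the short proof.

\begin{lemma}\label{lem:near}
If a map $F:B(0,r)\to\R^n$ changes distances by at most $\delta\le r$, then it is within $C\delta$ of an isometry of $\R^n$.
\end{lemma}

\begin{proof}
We may assume that $r=2$ and $F(0)=0$. By polarization,
\[
|\ip{F(\xi)}{F(\xi')}-\ip{\xi}{\xi'}|\le C\delta .
\]
So the matrix $A$ with columns $F(e_1),\dots,F(e_n)$ satisfies $|A^TA-\Id|\le C\delta$ and $|A^TF(\xi)-\xi|\le C\delta$. By the first inequality, $A$ is within $C\delta$ of an orthogonal matrix $O$. By the second, $|F(\xi)-O\xi|\le C\delta$.
\end{proof}

\end{document}
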